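\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\covol}{covol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title[Diagonal orbits and Brouwer's theorem]{Intersections of diagonal orbits via Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solan proved that every orbit of the positive diagonal group in $\SL_n(\R)/\SL_n(\Z)$ contains a stable lattice and, for any given norm, a well-rounded lattice. We give a short proof in which the only topological tools are a partition of unity and Brouwer's fixed point theorem.
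\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. The group $A$ of positive diagonal matrices of determinant one acts on the space $X_n:=\SL_n(\R)/\SL_n(\Z)$ of unimodular lattices in $\R^n$. Much of the interest in its orbits comes from a conjecture attributed to Minkowski.

\begin{conj}
If $\Lambda\in X_n$ and $p\in\R^n$, then $\inf_{v\in\Lambda}\prod_{i=1}^n|p_i-v_i|\le 2^{-n}$.
\end{conj}

By the inequality of arithmetic and geometric means, the conjecture holds for $\Lambda$ as soon as some lattice in $A\Lambda$ has Euclidean covering radius at most $\sqrt n/2$. One therefore looks for classes of lattices that meet every orbit and whose covering radii can be estimated. Two classes have been studied. A lattice is \emph{well-rounded} with respect to a norm if its shortest nonzero vectors span $\R^n$, or equivalently, if its successive minima coincide. A lattice in $X_n$ is \emph{stable} if each of its subgroups $\Gamma$ has $\covol\Gamma\ge1$. Here $\covol\Gamma$ is the Euclidean covolume of $\Gamma$ in its span, and $\covol\{0\}:=1$. Well-rounded lattices underlie the classical approach of Remak and Davenport, although the desired covering bound fails for them when $n\ge30$ \cite{RSW}. Stable lattices were proposed as a substitute by Shapira and Weiss \cite{SW}.

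McMullen \cite{Mc} found a well-rounded lattice in the closure of each bounded orbit, and Levin, Shapira, and Weiss \cite{LSW} found one in each closed orbit. Shapira and Weiss \cite{SW} found a stable lattice in the closure of every orbit. Solan then removed all restrictions.

\begin{thm}[Solan {\cite[Theorem 1.2]{So}}]\label{thm:main}
Let $\Lambda\in X_n$ and let $N$ be any norm on $\R^n$. Then $A\Lambda$ contains a stable lattice, and it contains a lattice that is well-rounded with respect to $N$.
\end{thm}

Solan's proof, the only one we know of, rests on an extension of McMullen's covering theorem. He establishes it by computing the cohomology of boundedly supported forms on convex sets and comparing two \v Cech--de Rham double complexes. Our purpose is to give an elementary proof of Theorem~\ref{thm:main}. We keep the plan, common to the works above, of covering $A$ by open sets whose intersections correspond to flags. In place of the covering theorem we use the following quick consequence of Brouwer's theorem.

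\begin{thm}\label{thm:topo}
Let $(U_i)$ be an open cover of a finite-dimensional Euclidean space $E$, in which no point is covered more than $m<\infty$ times. Suppose that $w_i\in E$ and $h_i\in\R$ satisfy
\[\langle w_i,x\rangle\le -h_i\qquad\text{for all }x\in U_i,\]
and that
\begin{enumerate}
\item the vectors $w_i$ form a bounded set;
\item for each $T\in\R$, only finitely many indices $i$ have $h_i\le T$.
\end{enumerate}
Then there is a point $x\in E$ such that $0\in\conv\{w_i:x\in U_i\}$.
\end{thm}

The main new step is to attach to each rational subspace a single half-space, in such a way that Condition (2) holds and the normals along every flag are linearly independent. Besides Brouwer's theorem, the only classical result we need beyond linear algebra and point-set topology is Minkowski's convex body theorem.

\section{Proof of Theorem \ref{thm:main}}

Fix $\Lambda\in X_n$. We write $|\cdot|$ for the Euclidean norm and parametrize $A$ by
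\[E:=\Big\{x\in\R^n:\sum_i x_i=0\Big\},\qquad a_x:=\diag(e^{x_1},\dots,e^{x_n}).\]
For $J\subseteq\{1,\dots,n\}$, let $\chi_J$ be the orthogonal projection to $E$ of the indicator vector of $J$. Thus $|\chi_J|\le\sqrt n$, and $\langle\chi_J,x\rangle=\sum_{j\in J}x_j$ for $x\in E$.

\medskip
\noindent{\bf Rational subspaces.}
Call a subspace $V\subseteq\R^n$ \emph{rational} if it is spanned by vectors of $\Lambda$. There are countably many such subspaces, and they are closed under sums and intersections. Put
\[d_V(x):=\covol\, a_x(\Lambda\cap V),\]
so that $d_{\{0\}}=d_{\R^n}=1$. Write a basis of $\Lambda\cap V$ as the columns of a matrix. For $\#J=\dim V$, let $p_J(V)$ be the absolute value of the minor with row set $J$, and let $H(V):=\max_Jp_J(V)$. The Cauchy--Binet formula reads
\begin{equation}\label{eq:CB}
d_V(x)^2=\sum_{\#J=\dim V}p_J(V)^2\,e^{2\langle\chi_J,x\rangle}.
\end{equation}
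It implies
\begin{equation}\label{eq:lip}
d_V(y)\le e^{\sqrt n\,|x-y|}\,d_V(x)\qquad(x,y\in E).
\end{equation}
The minors are the coordinates of the wedge product of the basis. This product determines $V$ and lies in the discrete set $\bigwedge^{\dim V}\Lambda$. Hence
\begin{equation}\label{eq:finite}
\{V:H(V)\le T\}\text{ is finite for every }T.
\end{equation}
Since $H(V)\le d_V(0)\le e^{\sqrt n|x|}d_V(x)$, the set $\{V:d_V(x)\le T\}$ is also finite for every $x$ and $T$.

We recall the standard inequality (see \cite{St,G})
\begin{equation}\label{eq:submod}
d_{V+W}(x)\,d_{V\cap W}(x)\le d_V(x)\,d_W(x).
\end{equation}
To prove it, extend a basis of $a_x(\Lambda\cap V\cap W)$ to a basis of $a_x(\Lambda\cap V)$, and let $P$ be the parallelepiped spanned by the added vectors. The orthogonal projection of $P$ to $(a_x(V\cap W))^\perp$ has volume $d_V(x)/d_{V\cap W}(x)$. Projecting further, to $(a_xW)^\perp$, does not increase this volume. The resulting volume is at least $d_{V+W}(x)/d_W(x)$, because the added vectors and $a_x(\Lambda\cap W)$ together generate a subgroup of finite index in $a_x(\Lambda\cap(V+W))$.

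\medskip
Both halves of Theorem~\ref{thm:main} follow from the next statement. It is a variant of \cite[Theorem 2.3]{So}, with one subspace in place of a flag.

\begin{thm}\label{thm:main2}
Let $F$ assign to each $x\in E$ a nonzero rational subspace $F(x)$. Assume that
\begin{enumerate}
\item[(a)] every $x\in E$ has a neighborhood of points $y$ with $F(y)\subseteq F(x)$;
\item[(b)] $\sup_{x\in E}d_{F(x)}(x)<\infty$.
\end{enumerate}
Then $F(x)=\R^n$ for some $x\in E$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} using Theorem \ref{thm:main2}]
We will minimize either $N(a_xv)$ over $v\in\Lambda\setminus\{0\}$, or $d_V(x)$ over all rational $V$. In both problems, for fixed $x$, only finitely many competitors have value below any given bound. So the minimum is attained and is positive, and all other values exceed it by at least some factor $\kappa>1$. As $y\to x$, the ratios $N(a_yv)/N(a_xv)$ and $d_V(y)/d_V(x)$ tend to $1$ uniformly in $v$ and $V$. Consequently,
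\begin{equation}\label{eq:near}
\text{for $y$ near $x$, every minimizer at $y$ is a minimizer at $x$.}
\end{equation}

\emph{Well-rounded lattices.} Let $F(x)$ be the span of the minimizers of $N(a_xv)$. Then (a) follows from \eqref{eq:near}. By Minkowski's convex body theorem and the equivalence of norms, every minimizer has $|a_xv|\le c$, where $c\ge1$ depends only on $N$. A basis of $F(x)$ made of minimizers generates a subgroup of finite index in $\Lambda\cap F(x)$, so $d_{F(x)}(x)\le c^n$. This is (b). At a point where $F(x)=\R^n$, the lattice $a_x\Lambda$ is well-rounded.

\emph{Stable lattices.} Let $\mu(x):=\min_Vd_V(x)\le1$. If $V$ and $W$ are minimizers, then \eqref{eq:submod} gives $d_{V+W}(x)\le\mu(x)^2/d_{V\cap W}(x)\le\mu(x)$, so $V+W$ is a minimizer too. Hence one minimizer contains all the others; call it $F(x)$. It is nonzero, for if $\{0\}$ is a minimizer then so is $\R^n$. Again (a) follows from \eqref{eq:near}, and (b) holds because $\mu\le1$. At a point where $F(x)=\R^n$ we have $\mu(x)=1$. Every subgroup of $a_x\Lambda$ has finite index in some $a_x(\Lambda\cap V)$, so $a_x\Lambda$ is stable.
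\end{proof}

\noindent{\bf Flags.}
Let $\calV$ be the set of rational subspaces other than $\{0\}$ and $\R^n$. By a \emph{flag} we mean a nonempty chain $V_1\subsetneq\dots\subsetneq V_l$ in $\calV$; necessarily $l\le n-1$. For $V\in\calV$, let $J(V)$ be the set of indices that occur as the position of the first nonzero coordinate of a vector in $V\setminus\{0\}$. The following is an explicit form of an observation used in \cite[\S2.3]{LSW} and \cite[Lemma 2.4]{So}.

\begin{lem}\label{lem:pivot}
Every $V\in\calV$ has $\#J(V)=\dim V$ and $p_{J(V)}(V)>0$. For every flag $V_1\subsetneq\dots\subsetneq V_l$, the vectors $\chi_{J(V_1)},\dots,\chi_{J(V_l)}$ are linearly independent.
\end{lem}

\begin{proof}
Take a real basis of $V$ in echelon form. Its pivot positions are exactly the elements of $J(V)$, and the corresponding square submatrix is triangular with nonzero diagonal. This proves the first claim. Along a flag, the definition of $J$ and the first claim give
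\[\emptyset\ne J(V_1)\subsetneq\dots\subsetneq J(V_l)\subsetneq\{1,\dots,n\}.\]
The indicator vectors of these $l+1$ nonempty sets are linearly independent. The last of them spans $E^\perp$, so the projections of the others to $E$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} using Theorem \ref{thm:topo}]
Suppose that $F(x)\in\calV$ for all $x$.

\emph{The cover.} Using (a), choose $r_x\in(0,1]$ such that $F(y)\subseteq F(x)$ whenever $|y-x|<2r_x$. For $V\in\calV$, let $U_V$ be the union of the open balls $B(x,r_x)$ over all $x$ with $F(x)=V$. These sets cover $E$. If $B(x,r_x)$ meets $B(y,r_y)$ and, say, $r_y\le r_x$, then $|y-x|<2r_x$, and so $F(y)\subseteq F(x)$. Therefore
\begin{equation}\label{eq:flag}
\{V\in\calV:x\in U_V\}\text{ is a flag for every }x\in E.
\end{equation}
In particular, no point is covered more than $n-1$ times.

\emph{The half-spaces.} By (b), \eqref{eq:lip}, and $r_x\le1$, there is a constant $C>0$ such that $d_V\le C$ on $U_V$ for all $V$. By \eqref{eq:CB},
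\begin{equation}\label{eq:half}
\langle\chi_J,x\rangle\le\log\frac{C}{p_J(V)}\qquad\text{whenever }x\in U_V\text{ and }p_J(V)>0.
\end{equation}
For each $V\in\calV$, choose a set $I(V)$ with $p_{I(V)}(V)=H(V)$, and choose $\varepsilon_V\in(0,1]$ so small that $\varepsilon_V\log\big(C/p_{J(V)}(V)\big)\le1$. With a parameter $\theta\in(0,1)$ to be fixed below, put
\[w_V:=\chi_{I(V)}+\theta\,\varepsilon_V\,\chi_{J(V)},\qquad h_V:=\log\frac{H(V)}{C}-1.\]
Applying \eqref{eq:half} to $I(V)$ and to $J(V)$ gives $\langle w_V,x\rangle\le-h_V$ on $U_V$. Condition (1) of Theorem~\ref{thm:topo} holds because $|w_V|\le2\sqrt n$, and Condition (2) follows from \eqref{eq:finite}.

\emph{The parameter.} For a flag $V_1\subsetneq\dots\subsetneq V_l$, the Gram determinant of $w_{V_1},\dots,w_{V_l}$ is a polynomial in $\theta$. Its coefficient of $\theta^{2l}$ is the Gram determinant of the vectors $\varepsilon_{V_i}\chi_{J(V_i)}$, which is nonzero by Lemma~\ref{lem:pivot}. There are only countably many flags, so we can fix $\theta\in(0,1)$ that is a root of none of these polynomials. The vectors $w_V$ are then linearly independent along every flag.

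By \eqref{eq:flag}, it follows that $0\notin\conv\{w_V:x\in U_V\}$ for every $x\in E$. This contradicts Theorem~\ref{thm:topo}.
\end{proof}

\section{Proof of Theorem \ref{thm:topo}}

\subsection{Sketch of proof}
We average the normals $w_i$ to a vector field $\Phi$ and solve $x=R\,\Phi(x)$ for large $R$. At the solutions, $\Phi$ tends to zero and the average of the $h_i$ stays bounded. Indices with large $h_i$ therefore carry little weight, and we can pass to the limit.

Combining a partition of unity with Brouwer's theorem is a standard device, used for example by Browder \cite{B}. Theorem~\ref{thm:topo} is a noncompact relative of the Knaster--Kuratowski--Mazurkiewicz theorem and its ``balanced'' versions, for which see \cite{MZ,Mu}. It differs from the covering theorems previously used for diagonal orbits as follows.
\begin{itemize}
\item The theorems in \cite{Mc}, \cite{LSW}, and \cite{So} constrain the shape of all multiple intersections of the cover. Here each set is constrained separately, by one linear inequality.
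\item The proof in \cite{LSW} also avoids cohomology, by using asymptotic dimension. It needs the components of the intersections to lie uniformly close to affine subspaces, which is verified there for closed orbits. No such uniformity is needed here.
\end{itemize}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{thm:topo}]
Let $(\rho_i)$ be a locally finite continuous partition of unity subordinate to $(U_i)$, and put
\[\Phi(x):=\sum_i\rho_i(x)\,w_i.\]
This map is continuous, and $|\Phi|\le M:=\sup_i|w_i|<\infty$. For each positive integer $R$, the map $R\Phi$ sends the closed ball of radius $RM$ about $0$ into itself. By Brouwer's theorem, there is a point $x_R$ with $x_R=R\,\Phi(x_R)$. Since $\rho_i$ vanishes outside $U_i$,
\[R\,|\Phi(x_R)|^2=\langle\Phi(x_R),x_R\rangle=\sum_i\rho_i(x_R)\langle w_i,x_R\rangle\le-\sum_i\rho_i(x_R)\,h_i.\]
By Condition (2), there is a constant $c$ with $h_i+c\ge0$ for all $i$. Thus
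\begin{equation}\label{eq:energy}
R\,|\Phi(x_R)|^2+\sum_i\rho_i(x_R)(h_i+c)\le c,
\end{equation}
and every term on the left is nonnegative. In particular, $\Phi(x_R)\to0$ as $R\to\infty$.

At most $m$ of the weights $\rho_i(x_R)$ are nonzero. After passing to a subsequence, their number $l$ does not depend on $R$. Denote them by $t_{R,1},\dots,t_{R,l}$ and their indices by $i(R,1),\dots,i(R,l)$. We may also assume that $t_{R,j}\to t_j$ for each $j$, so that $\sum_jt_j=1$.

If $t_j>0$, then \eqref{eq:energy} shows that $h_{i(R,j)}$ stays bounded. By Condition (2), after passing to a further subsequence, $i(R,j)=i(j)$ is independent of $R$. If $t_j=0$, then $t_{R,j}\,w_{i(R,j)}\to0$ by Condition (1). Hence
\[\sum_{j:\,t_j>0}t_j\,w_{i(j)}=\lim_{R\to\infty}\Phi(x_R)=0.\]
Any point $x_R$ of the final subsequence lies in all the sets $U_{i(j)}$ with $t_j>0$, so it is the required point.
\end{proof}

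\end{document}
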